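# Persistence of Dyson's Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that Dyson's Brownian motion with $n$ particles stays above a square-root barrier decays as a power of time. The exponent is known at $\beta=2$, where the particles are free fermions. We find its large $n$ asymptotics for every $\beta>0$, with an error of order $n$. The leading term has order $n^2$ and is proportional to $\beta$. It is followed by a term of order $n\log n$, whose explicit coefficient is proportional to $2-\beta$. In particular, a real symmetric Brownian matrix remains positive definite up to time $t$ with probability of order $t^{-\theta}$, where $\theta=n^2/8+n\log n/(2\pi^2)+O(n)$. We also show that the spectrum conditioned to survive follows a truncated semicircle law. The lower bound on the exponent comes from completing a square, and the upper bound from a trial state built on the $\beta$-Laguerre ensemble.

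## 1. Introduction

Breiman (1967) observed that the time a Brownian motion takes to cross a square-root boundary has a power tail, with an exponent that varies with the boundary. Exponents of this kind are called persistence exponents. They depend on the whole history of a process, and few are known for interacting systems; see Bray, Majumdar and Schehr (2013). For random matrices the simplest question is how long a matrix with Brownian entries stays positive definite.

Gautié, Le Doussal, Majumdar and Schehr (2019) (hereafter *GLMS*) answered this question for complex Hermitian matrices, and for every square-root barrier. Using the Karlin–McGregor determinant, they wrote the exponent as a sum of $n$ eigenvalues of a harmonic oscillator with a hard wall. For positive definiteness it equals $n(n+1)/4$. For a barrier on the scale of the spectrum they obtained a large $n$ scaling function.

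Their method is particular to $\beta=2$. At other values, including the real symmetric case $\beta=1$, the free fermions are replaced by a Calogero gas against a hard wall. The exactly solvable Calogero models with a boundary make each particle interact with the mirror images of the others; see Yamamoto, Kawakami and Yang (1996). No such interaction is present in the persistence problem. The collective field method of Andrić, Jevicki and Levine (1983) suggests a leading term, but to our knowledge the asymptotics of the exponent have not been established for any $\beta\ne2$.

In this paper we determine the first two terms for all $\beta>0$. The first is a multiple of the GLMS answer. The second contains a logarithm and vanishes exactly at $\beta=2$, so it cannot be seen in the solvable case.

We begin with the definitions. For $\beta>0$, *Dyson's Brownian motion* $\lambda_1(t)\le\dots\le\lambda_n(t)$ is the solution of
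$$
d\lambda_i=db_i+\frac\beta2\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j},\qquad \lambda_i(0)=0, \tag{1.1}
$$
where the $b_i$ are independent standard Brownian motions. Cépa and Lépingle (1997) proved existence and uniqueness for all $\beta>0$. For $\beta=1,2,4$ it describes the eigenvalues of standard Brownian motion in the space of real, complex or quaternion self-adjoint matrices with the Hilbert–Schmidt norm [Dyson (1962)].

For each $a\in\mathbb R$ there are constants $c>0$ and $\theta=\theta_{n,\beta}(a)$ such that
$$
\mathbf P\big(\lambda_1(t)>a\sqrt t\ \text{ for all }1\le t\le T\big)\sim c\,T^{-\theta}\qquad\text{as }T\to\infty; \tag{1.2}
$$
see Proposition 2.1. We call $\theta$ the *persistence exponent*.

For large $n$ the particles at time $t$ fill the interval $[-\sqrt{2\beta nt},\sqrt{2\beta nt}]$. We therefore write $a=w\sqrt{2\beta n}$, so that the barrier pushes on the spectrum when $w>-1$. For such $w$, let $R=R(w)>|w|$ be the unique number for which the function
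$$
\sigma(x)=\frac2\pi\sqrt{R^2-x^2},\qquad |x|\le R,
$$
satisfies $\int_w^R\sigma=1$. Write $\sigma_+$ for the restriction of $\sigma$ to $[w,R]$, which is a probability density, and $\sigma_-$ for its restriction to $[-R,w]$. Finally, put
$$
\Phi(w)=R^2-1+\frac{2w}{3\pi}(R^2-w^2)^{3/2}.
$$

**Theorem 1.1.** *Let $\beta>0$. As $n\to\infty$,*
$$
\theta_{n,\beta}\big(w\sqrt{2\beta n}\big)=\frac\beta8\,\Phi(w)\,n^2+\frac{2-\beta}{4\pi^2}\,(R^2-w^2)\,n\log n+O(n),
$$
*uniformly for $w$ in compact subsets of $(-1,\infty)$.*

The exact value $n(n+1)/4$ at $\beta=2$, $w=0$ shows that the error term cannot be improved in general. The proof also tells us what the surviving particles look like.

**Theorem 1.2.** *Fix $\beta>0$ and $w>-1$, and condition on the event in (1.2) with $a=w\sqrt{2\beta n}$. As $t\to\infty$ and $T/t\to\infty$, the law of $\lambda(t)/\sqrt{2\beta nt}$ converges in total variation to a law $\mathbf Q_n$. Under $\mathbf Q_n$, the empirical distribution of the particles converges weakly in probability to $\sigma_+$ as $n\to\infty$.*

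At $w=0$ we have $R^2=2$ and $\Phi=1$, and $\sigma_+$ is the quarter-circle density
$$
q(y)=\frac2\pi\sqrt{2-y^2},\qquad 0\le y\le\sqrt2.
$$
This density is bounded. By contrast, a Gaussian matrix conditioned to be positive definite at a single time has a spectral density that diverges at the origin [Dean and Majumdar (2006)]. In terms of matrices, the case $w=0$ of Theorem 1.1 reads as follows.

**Theorem 1.3.** *Let $\beta\in\{1,2,4\}$ and $n\ge2$. Let $\tau$ be the time at which a self-adjoint $n\times n$ Brownian matrix, started from a positive definite matrix $A$, ceases to be positive definite. Then $\mathbf P(\tau>t)\sim c(A)\,t^{-\theta}$ as $t\to\infty$, where $c(A)>0$ and*
$$
\theta=\frac\beta8n^2+\frac{2-\beta}{2\pi^2}\,n\log n+O(n).
$$
*The positive definite matrices of unit norm form a spherical domain whose first Dirichlet eigenvalue is*
$$
\frac{3\beta^2}{16}n^4+\frac{\beta(2-\beta)}{\pi^2}\,n^3\log n+O(n^3).
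$$

**Remark 1.4.** Here is a heuristic for the logarithm at $w=0$; it is not used in the proofs. With $k=\beta/2$, the function $u=\prod_ix_i\prod_{i<j}(x_i+x_j)^k$ satisfies
$$
\sum_i\partial_i^2u+\beta\sum_{i\ne j}\frac{\partial_iu}{x_i-x_j}=2k(k-1)\,u\sum_{i<j}\frac1{(x_i+x_j)^2}.
$$
It is harmonic only at $\beta=2$. The defect is the interaction between the particles and their mirror images. Every dyadic scale between the particle spacing and the width of the spectrum contributes about equally to it, and there are of order $\log n$ such scales.

Section 2 expresses $\theta$ through a ground state energy. In Section 3 we bound this energy from below by the method of Barta (1937). The test field is the one exerted by the missing part $\sigma_-$ of the semicircle, regarded as a frozen charge behind the wall. With this choice the local energy is a constant, plus a square, plus a diagonal term that carries the logarithm.

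Section 4 gives the matching upper bound. Our trial state is the image of a $\beta$-Laguerre ensemble under a change of variables, a device used for universality by Shcherbina (2014) and by Bekerman, Figalli and Guionnet (2015). Gunes and Naor (2025) earlier used a Jacobi ensemble as a trial state to find the order of magnitude of the Dirichlet eigenvalue of the operator norm ball. Section 5 deduces Theorem 1.3.

Two questions are left open. We do not identify the term of order $n$. We also do not treat the Tracy–Widom window around $w=-1$. For $w\le-1$, our result and monotonicity in $a$ give only $\theta=o(n^2)$.

## 2. Reduction to a ground state problem

Throughout we write $k=\beta/2$, $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and $D=n+kn(n-1)$. Functions of ordered configurations are identified with symmetric functions on $\mathbb R^n$. Define
$$
Q(h)=\int\big(|\nabla h|^2+4k^2n^2|x|^2h^2\big)\,|\Delta|^\beta\,dx .
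$$
Call $h$ *admissible for $w$* if it is real, smooth, symmetric and compactly supported in $(w,\infty)^n$, and if $\int h^2|\Delta|^\beta=1$. Let $E_n(w)$ be the infimum of $Q$ over such functions.

**Proposition 2.1.** *For $a=w\sqrt{2\beta n}$, the asymptotics (1.2) hold with*
$$
\theta=\frac{E_n(w)}{8kn}-\frac D4. \tag{2.1}
$$
*The limit $\mathbf Q_n$ in Theorem 1.2 exists. It has density $h_n^2|\Delta|^\beta$, where $h_n$ is a limit of admissible functions in the form norm and $Q(h_n)=E_n(w)$.*

*Proof.* The process $X(s)=e^{-s/2}\lambda(e^s)$ is the stationary Dyson Ornstein–Uhlenbeck process. Its marginal law is $m\propto|\Delta|^\beta e^{-|x|^2/2}dx$, and it is the reversible diffusion with Dirichlet form $\frac12\int|\nabla f|^2dm$. Its generator has discrete spectrum, the eigenfunctions being the generalized Hermite polynomials [Baker and Forrester (1997)].

Let $P_s$ be the semigroup of $X$ killed on leaving $(a,\infty)^n$. Its Dirichlet form is the closure of the same form on smooth functions with compact support in this set [Fukushima, Oshima and Takeda (2011), Section 4.4]. By the min–max principle its spectrum is again discrete. Let $\theta$ be the lowest eigenvalue and $\Pi$ the projection onto its eigenspace. Taking absolute values does not increase the form, so this eigenspace contains a nonzero nonnegative function. Hence $\Pi1\ne0$.

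We have $e^{\theta s}P_s1\to\Pi1$ in $L^2(m)$. The probability in (1.2) is $\langle1,P_{\log T}1\rangle$, so (1.2) holds with $c=\|\Pi1\|^2$. The conditional law of $X(\log t)$ has $m$-density proportional to $(P_{\log t}1)(P_{\log(T/t)}1)$. After normalization this converges in $L^1(m)$ to $(\Pi1)^2/c$.

It remains to change variables. If $f=he^{|x|^2/4}$, then integration by parts and the identity $\operatorname{div}(x|\Delta|^\beta)=D|\Delta|^\beta$ give
$$
\int|\nabla f|^2e^{-|x|^2/2}|\Delta|^\beta=\int\Big(|\nabla h|^2+\Big(\frac{|x|^2}4-\frac D2\Big)h^2\Big)|\Delta|^\beta .
$$
Measuring $x$ in units of $\sqrt{4kn}$ yields (2.1) and the description of $\mathbf Q_n$. ∎

From now on $w$ ranges over a compact subset of $(-1,\infty)$ and $n$ is large. Constants $C$, and those implied by $O(\cdot)$, depend only on $\beta$ and this compact set. Put
$$
A_n(w)=2k^2\big(1+\Phi(w)\big)n^3+k(1-k)\,\sigma(w)^2\,n^2\log n .
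$$
Since $\sigma(w)^2=4(R^2-w^2)/\pi^2$, formula (2.1) shows that Theorem 1.1 is equivalent to
$$
E_n(w)=A_n(w)+O(n^2). \tag{2.2}
$$
The function $R(w)$ is analytic by the implicit function theorem, so
$$
A_n(w-1/n)=A_n(w)+O(n^2). \tag{2.3}
$$

## 3. Completing the square

Here we rewrite $Q$ in a way that displays both terms of $A_n$. The lower bound in (2.2) then follows directly, and the same formula will be used for the upper bound.

### 3.1. The field of the frozen charge

Write $\varphi[x,y]=(\varphi(x)-\varphi(y))/(x-y)$, with $\varphi[x,x]=\varphi'(x)$. For a bounded, compactly supported function $\rho\ge0$, let $\mathcal H\rho(x)=\mathrm{p.v.}\int\rho(y)\,dy/(x-y)$. We use three classical identities. The last is familiar from the free Fisher information of Voiculescu (1993).

**Fact 3.1.**

(i) $\mathcal H\sigma(x)=2x$ for $|x|<R$.

(ii) If $\varphi$ is increasing on $\{\rho>0\}$ and $\varphi\rho\in L^2$, then $\iint\varphi[x,y]\,\rho(x)\rho(y)\,dx\,dy=2\int\varphi\,\rho\,\mathcal H\rho$.

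(iii) $\int(\mathcal H\rho)^2\rho=\frac{\pi^2}3\int\rho^3$.

*Proof.* Part (i) is the equilibrium equation of the semicircle. For (ii), restrict to $|x-y|>\varepsilon$, symmetrize, and use the $L^2$ convergence of truncated Hilbert transforms. For (iii), the Cauchy transform of $\rho$ lies in the Hardy space $H^3$ of the upper half-plane. Thus $\int(\mathcal H\rho-i\pi\rho)^3=0$, and we take imaginary parts. ∎

For $x>w$ define
$$
G(x)=\int\frac{\sigma_-(z)}{x-z}\,dz,\qquad V(x)=2x-G(x).
$$
By Fact 3.1(i),
$$
V=\mathcal H\sigma_+\quad\text{on }(w,R). \tag{3.1}
$$
For a probability measure $\mu$ on $(w,\infty)$ and $z\le w$, put $S_\mu(z)=\int\mu(dx)/(x-z)$. Write $S$ for this function when $\mu=\sigma_+$.

To a configuration $x\in(w,\infty)^n$ we attach its empirical measure $\mu=\frac1n\sum_i\delta_{x_i}$, the vector $v=(knV(x_i))_{i\le n}$, and the two numbers
$$
U=\Big(n\int(S_\mu-S)^2\,\sigma_-\Big)^{1/2},\qquad Z=\frac1{n^2}\sum_i\frac1{(x_i-w)^2}.
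$$

**Lemma 3.2.** *For every real $h\in C_c^\infty((w,\infty)^n)$,*
$$
Q(h)=\int\big(|\nabla h+vh|^2+Hh^2\big)|\Delta|^\beta\,dx, \tag{3.2}
$$
*where*
$$
H=2k^2\big(1+\Phi(w)\big)n^3+k^2n^2U^2+k(1-k)\,n^2\int V'\,d\mu. \tag{3.3}
$$

*Proof.* Expand the square and integrate $v\cdot\nabla(h^2)$ by parts. This is permitted because $|\Delta|^\beta$ has a locally integrable weak gradient. We obtain (3.2) with
$$
H=kn\sum_iV'(x_i)+k^2n\sum_{i\ne j}V[x_i,x_j]+k^2n^2\sum_i\big(4x_i^2-V(x_i)^2\big).
$$
Adding and subtracting the terms $i=j$ gives
$$
H=k^2n^3J(\mu)+k(1-k)\,n^2\int V'\,d\mu,
$$
where
$$
J(\mu)=\iint V[x,y]\,\mu(dx)\,\mu(dy)+\int(4x^2-V^2)\,d\mu .
$$

We claim that $J$ is a constant plus a square. First,
$$
V[x,y]=2+\int\frac{\sigma_-(z)\,dz}{(x-z)(y-z)},
$$
so the double integral equals $2+\int S_\mu^2\,\sigma_-$.

Next, Fact 3.1(i) gives $\mathcal H\sigma_-(z)=2z+S(z)$ on $(-R,w)$. Applying Fact 3.1(ii) to $\rho=\sigma_-$ and $\varphi(z)=1/(x-z)$, we find
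$$
G(x)^2=2\int\frac{2z+S(z)}{x-z}\,\sigma_-(z)\,dz .
$$
The mass of $\sigma_-$ is $R^2-1$, and therefore
$$
4x^2-V(x)^2=4xG(x)-G(x)^2=4(R^2-1)-2\int\frac{S(z)}{x-z}\,\sigma_-(z)\,dz .
$$
Integrating against $\mu$ and combining the two parts,
$$
J(\mu)=4R^2-2+\int(S_\mu^2-2SS_\mu)\,\sigma_-=J(\sigma_+)+\int(S_\mu-S)^2\,\sigma_- .
$$

It remains to evaluate the constant. By (3.1) and Fact 3.1(ii), the double integral in $J(\sigma_+)$ is $2\int V^2\sigma_+$. Fact 3.1(iii) then gives
$$
J(\sigma_+)=\int(V^2+4x^2)\,\sigma_+=\int\Big(\frac43(R^2-x^2)+4x^2\Big)\sigma_+ .
$$
Integrating the derivative of $x(R^2-x^2)^{3/2}$ over $[w,R]$ shows that
$$
\int x^2\sigma_+=\frac{R^2}4+\frac w{2\pi}(R^2-w^2)^{3/2}.
$$
Hence $J(\sigma_+)=2+2\Phi(w)$. ∎

### 3.2. The logarithm

The last term of (3.3) diverges logarithmically at the wall if $\mu$ is replaced by $\sigma_+$. For a configuration of $n$ particles the divergence is cut off at distance $1/n$. The next lemma makes this precise. It is deterministic.

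**Lemma 3.3.** *For every configuration in $(w,\infty)^n$,*
$$
\big|H-A_n(w)-k^2n^2U^2\big|\le Cn^2(1+U+Z). \tag{3.4}
$$
*If $x_i\ge w+1/n$ for all $i$, then also $Z\le C(1+U)$.*

*Proof.* Since $\sigma(-R)=0$, integration by parts gives
$$
\int V'\,d\mu=2+\int_{-R}^w\sigma\,S_\mu'=2+\sigma(w)S_\mu(w)-\int_{-R}^w\sigma'\,S_\mu. \tag{3.5}
$$
We have $|\sigma(x)-\sigma(w)|\le C(x-w)$ on $[w,R]$, and so
$$
S(z)=\sigma(w)\log\frac1{w-z}+O(1),\qquad -R\le z<w. \tag{3.6}
$$

Split $[-R,w]$ at its midpoint. On the left half, $S_\mu\le C$ and $\sigma'$ is integrable. On the right half, $|\sigma'|\le C$ and $\sigma\ge1/C$. By (3.6) and Cauchy–Schwarz, the last integral in (3.5) is therefore $O(1+U)$.

By the definition of $U$, there are points
$$
z_1\in[w-2/n,\,w-1/n],\qquad z_2\in[w-4/n,\,w-3/n]
$$
at which $|S_\mu-S|\le CU$. By (3.6),
$$
S_\mu(z_j)=\sigma(w)\log n+O(1+U),\qquad j=1,2. \tag{3.7}
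$$
Moreover,
$$
0\le S_\mu(w)-S_\mu(z_1)=\frac1n\sum_i\frac{w-z_1}{(x_i-w)(x_i-z_1)}\le2Z .
$$
Thus $\int V'd\mu=\sigma(w)^2\log n+O(1+U+Z)$, which together with (3.3) proves (3.4).

If all $x_i\ge w+1/n$, then $x_i-z_1\le3(x_i-w)$ and $x_i-z_2\le5(x_i-w)$. Consequently
$$
\frac Z{15}\le\frac1n\sum_i\frac{z_1-z_2}{(x_i-z_1)(x_i-z_2)}=S_\mu(z_1)-S_\mu(z_2),
$$
and the right-hand side is $O(1+U)$ by (3.7). ∎

### 3.3. The lower bound

Let $U_*$ denote the quantity $U$ formed with $w_*=w-1/n$ in place of $w$.

**Proposition 3.4.** *If $h$ is admissible for $w$, then*
$$
Q(h)\ge A_n(w)-Cn^2+\frac{k^2n^2}2\int U_*^2\,h^2|\Delta|^\beta\,dx. \tag{3.8}
$$
*In particular, $E_n(w)\ge A_n(w)-Cn^2$.*

*Proof.* Apply Lemmas 3.2 and 3.3 with $w_*$. On the support of $h$, every particle lies beyond $w_*+1/n$. There, by (2.3),
$$
H\ge A_n(w_*)+k^2n^2U_*^2-Cn^2(1+U_*)\ge A_n(w)+\tfrac12k^2n^2U_*^2-C'n^2 .
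$$
Now drop the first term in (3.2). ∎

## 4. The Laguerre ensemble as a trial state

In view of (3.2) and (3.4), an upper bound requires a state in which $U^2$, $Z$ and $n^{-2}|\nabla\log h+v|^2$ all have bounded expectation. We construct one from the random vector $y\in(0,\infty)^n$ with density proportional to
$$
\prod_{i<j}|y_i^2-y_j^2|^\beta\ \prod_iy_i^{10}\,e^{-\beta ny_i^2}. \tag{4.1}
$$
These are the singular values of a $\beta$-Laguerre ensemble. The exponent $10$ serves only to provide enough negative moments.

Let $\nu=\frac1n\sum_i\delta_{y_i}$, and write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. We compare $\nu$ with the quarter-circle law $q$, first on the global scale and then near the origin.

### 4.1. Global estimates

Let $d$ be the $L^1$ Wasserstein distance between $\nu$ and $q$.

**Lemma 4.1.** *We have $\mathbf E\,d^2\le C/n$ and $\mathbf E\sum_i(y_i-\sqrt2)_+^2\le C$.*

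*Proof.* We use the bidiagonal model of Dumitriu and Edelman (2002) in its symmetrized form. It says that the numbers $\pm y_i$ are distributed as the eigenvalues of a $2n\times2n$ symmetric tridiagonal matrix $B$ with zero diagonal. The off-diagonal entries $c_1,\dots,c_{2n-1}$ are independent, and
$$
\sqrt{2\beta n}\;c_l\sim\begin{cases}\chi_{\beta l/2},& l\text{ even},\\[2pt] \chi_{11+\beta(l-1)/2},& l\text{ odd}.\end{cases}
$$
Let $\bar B$ be the matrix of the same form with entries $\bar c_l=\sqrt{l/(4n)}$. Since $\mathbf E(\chi_r-\sqrt r)^2\le2$ for all $r>0$, we have $\|c_l-\bar c_l\|_2\le Cn^{-1/2}$. The operator norm of $\bar B$ is at most $\sqrt2$, so the second claim follows from the Hoffman–Wielandt inequality.

By Lidskii's inequality, the Wasserstein distance between the spectral distributions of two symmetric $2n\times2n$ matrices is at most $1/(2n)$ times the trace norm of their difference. [For both inequalities see Bhatia (1997).] The trace norm is in turn at most the sum of the absolute values of the entries. Replacing $B$ by $\bar B$ therefore moves the spectral distribution by $O(n^{-1/2})$ in $L^2$.

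Next, cut $\bar B$ into diagonal blocks of size between $\lceil\sqrt n\rceil$ and $2\lceil\sqrt n\rceil$, and replace the off-diagonal entries in each block by the first of them. The $\bar c_l$ are increasing and bounded, so this costs another $O(n^{-1/2})$.

A block of size $r$ with constant entry $c$ has eigenvalues $2c\cos(\pi j/(r+1))$, $1\le j\le r$. The resulting spectral distribution is thus within $O(n^{-1/2})$ of the law of $\sqrt{2\xi_1}\cos(\pi\xi_2)$, where $\xi_1,\xi_2$ are independent and uniform on $[0,1]$. This is the law of a coordinate of a uniform point in the disc of radius $\sqrt2$. Its absolute value has density $q$. ∎

### 4.2. Estimates at the hard edge

Put
$$
Y=\frac1{n^2}\sum_i\frac1{y_i^2},\qquad g(s)=\int\frac{(\nu-q)(dy)}{s+y},\quad s>0 .
$$

**Lemma 4.2.** *We have*
$$
\|Y\|_4\le C,\qquad \mathbf E\int_0^\infty g(s)^2\,ds\le\frac Cn,\qquad \mathbf E\sum_ig(y_i)^2\le C .
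$$

*Proof.* Integration by parts in (4.1) gives the loop equation
$$
\mathbf E\Big[F\,\mathcal D_\varphi+\sum_i\varphi(y_i)\,\partial_iF\Big]=0, \tag{4.2}
$$
where
$$
\mathcal D_\varphi=\sum_i\Big(\varphi'(y_i)+\frac{10\,\varphi(y_i)}{y_i}-2\beta n\,y_i\varphi(y_i)\Big)+2\beta\sum_{i<j}\frac{y_i\varphi(y_i)-y_j\varphi(y_j)}{y_i^2-y_j^2}.
$$
In each application below, the factor $y_i^{10}$ makes all terms integrable and removes the boundary terms.

First take $\varphi(y)=1/y$ and $F=Y^p$ with $p\in\{0,1,2,3\}$. Then $\mathcal D_\varphi=n^2(9Y-2\beta)$ and $\sum_i\varphi(y_i)\partial_iY\ge-2n^2Y^2$. Hence
$$
(9-2p)\,\mathbf EY^{p+1}\le2\beta\,\mathbf EY^p,
$$
which proves the first claim.

Next, for $\eta>0$ let
$$
M(\eta)=\int\frac{\eta\,\nu(dy)}{\eta^2+y^2},\qquad M_0(\eta)=\int\frac{\eta\,q(y)\,dy}{\eta^2+y^2}=\sqrt{\eta^2+2}-\eta,
$$
and put $\delta=M-M_0$. We claim that
$$
\|\delta(\eta)\|_4\le C\min\Big(1,\frac1{n\eta}\Big),\qquad \|M(\eta)\|_4\le C\min(n\eta,1). \tag{4.3}
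$$
For $n\eta\le1$ this follows from $M\le n\eta Y$ and $M_0\le\sqrt2$.

For $n\eta\ge1$ we extract moments from the loop equation, in the spirit of Bourgade, Mody and Pain (2022). Take $\varphi(y)=y/(\eta^2+y^2)$ and write $r_i=1/(\eta^2+y_i^2)$. A direct computation gives
$$
\mathcal D_\varphi=\beta n^2(M^2+2\eta M-2)+9\sum_ir_i+(2-\beta)\,\eta^2\sum_ir_i^2 .
$$
The quadratic factors as $\delta\,\Omega$, where $\Omega=M+M_0+2\eta\ge M$. Since $\eta^2r_i\le1$ and $\sum_ir_i=nM/\eta$, we have
$$
\big|\mathcal D_\varphi-\beta n^2\delta\,\Omega\big|\le\frac{Cn\Omega}\eta,\qquad \Big|\sum_i\varphi(y_i)\,\partial_iM\Big|=\frac{2\eta}n\sum_iy_i^2r_i^3\le\frac{2\Omega}{\eta^2}.
$$
With $F=\delta^3$, equation (4.2) now yields
$$
\mathbf E[\delta^4\Omega]\le\frac C{n\eta}\,\mathbf E\big[|\delta|^3\Omega\big]+\frac C{(n\eta)^2}\,\mathbf E[\delta^2\Omega].
$$
By Young's inequality, $\mathbf E[\delta^4\Omega]\le C(n\eta)^{-4}\,\mathbf E\Omega$. The number $\omega=M_0+2\eta$ satisfies $1\le\omega\le\Omega\le2\omega+|\delta|$, and so
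$$
\|\delta\|_4^4\le C(n\eta)^{-4}\big(2+\|\delta\|_4\big).
$$
This shows first that $\|\delta\|_4\le C$, and then that $\|\delta\|_4\le C/(n\eta)$. The claim (4.3) follows.

To pass from $\delta$ to $g$, use the identity
$$
\frac1{s+y}=\frac2\pi\int_0^\infty\frac{\eta^2\,d\eta}{(\eta^2+s^2)(\eta^2+y^2)}.
$$
For $0<p<1$ we have $\eta^2/(\eta^2+s^2)\le(\eta/s)^p$. Hence, simultaneously for all $s>0$,
$$
|g(s)|\le\frac{X_p}{(ns)^p},\qquad\text{where}\quad X_p=\int_0^\infty(n\eta)^p\,|\delta(\eta)|\,\frac{d\eta}\eta .
$$
By (4.3) and Minkowski's inequality, $\|X_{1/4}\|_4$ and $\|X_{3/4}\|_4$ are bounded. Using $p=1/4$ for $s\le1/n$ and $p=3/4$ for $s\ge1/n$, we get
$$
\int_0^\infty g^2\le\frac2n\big(X_{1/4}^2+X_{3/4}^2\big).
$$
This proves the second claim.

Finally, $\sum_ig(y_i)^2\le X_{3/4}^2\sum_i(ny_i)^{-3/2}$. By scaling, the last sum is a constant multiple of
$$
\int_0^\infty(n\eta)^{-3/2}M(\eta)\,n\,d\eta,
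$$
which is bounded in $L^2$ by (4.3). Cauchy–Schwarz gives the third claim. ∎

### 4.3. The upper bound

Let $\psi:[w,R]\to[0,\sqrt2]$ be the increasing map that carries $\sigma_+$ to $q$. It is analytic with positive derivative up to both endpoints. At the left endpoint this holds because both densities are positive and analytic there. At the right endpoint, the $2/3$ power of each tail distribution function is an analytic local coordinate.

Extend $\psi$ to a smooth diffeomorphism of $\mathbb R$ that is affine outside a bounded interval and satisfies
$$
1/C\le\psi'\le C,\qquad |\psi''|+|\psi'''|\le C.
$$
This can be done uniformly in $w$, since $\psi$ depends smoothly on $w$. The kernel
$$
K(x,x')=\partial_x\log\psi[x,x']=\frac{\psi'(x)}{\psi(x)-\psi(x')}-\frac1{x-x'} \tag{4.4}
$$
is then bounded and Lipschitz on $\mathbb R^2$, because $\psi[x,x']=\int_0^1\psi'(x'+s(x-x'))\,ds$.

**Proposition 4.3.** *We have $E_n(w)\le A_n(w)+Cn^2$.*

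*Proof.* Let $y$ have the law (4.1) and put $x_i=\psi^{-1}(y_i)$. The density of $x$ on $(w,\infty)^n$ is $h^2|\Delta|^\beta$, where
$$
h(x)=\text{const}\cdot\prod_{i<j}\big(\psi[x_i,x_j]\,(y_i+y_j)\big)^k\ \prod_iy_i^5\,\psi'(x_i)^{1/2}\,e^{-kny_i^2}.
$$
This function is smooth, symmetric and positive. As before, $\mu$ denotes the empirical measure of $x$. Since $K$ and $\psi^{-1}$ are Lipschitz,
$$
\sup_{z\in\mathbb R}\Big|\int K(z,\cdot)\,d(\mu-\sigma_+)\Big|\le Cd. \tag{4.5}
$$

We first estimate $H$. For $z<w$ we have $\psi(z)<0$, and (4.4) gives
$$
S_\mu(z)-S(z)=\psi'(z)\,g(-\psi(z))+\int K(z,\cdot)\,d(\mu-\sigma_+).
$$
Hence $U^2\le Cn\big(d^2+\int_0^\infty g^2\big)$. Also $Z\le CY$. By Lemmas 4.1 and 4.2, both $U^2$ and $Z$ have bounded expectation. It follows from (3.4) that
$$
\mathbf E\,|H-A_n(w)|\le Cn^2. \tag{4.6}
$$

We turn to the gradient term. Differentiating $\log h$ gives
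$$
\partial_i\log h=k\sum_{j=1}^n\Big(K(x_i,x_j)+\frac{\psi'(x_i)}{y_i+y_j}\Big)-2kn\,y_i\,\psi'(x_i)+O\Big(1+\frac1{y_i}\Big),
$$
where the term $j=i$ has been added at the expense of the error. Let
$$
V_0(y)=2y-\int\frac{q(y')\,dy'}{y+y'}
$$
be the function $V$ corresponding to $w=0$, and set
$$
\widetilde V(x)=\psi'(x)\,V_0(\psi(x))-\int K(x,x')\,\sigma_+(x')\,dx',\qquad x>w .
$$
By (4.5) and the definition of $g$,
$$
\partial_i\log h=-kn\widetilde V(x_i)+O\Big(nd+n|g(y_i)|+1+\frac1{y_i}\Big). \tag{4.7}
$$

We now compare $\widetilde V$ with $V$. By (3.1), $V_0=\mathcal Hq$ on $(0,\sqrt2)$. For $w<x<R$, a change of variables and (4.4) therefore give
$$
\widetilde V(x)=\mathrm{p.v.}\int\Big(\frac{\psi'(x)}{\psi(x)-\psi(x')}-K(x,x')\Big)\sigma_+(x')\,dx'=\mathcal H\sigma_+(x)=V(x).
$$
Both functions are continuous at $R$ and Lipschitz on $[R,\infty)$. Thus $|V(x_i)-\widetilde V(x_i)|\le C(y_i-\sqrt2)_+$ for every $i$. Combining this with (4.7),
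$$
|\nabla\log h+v|^2\le Cn^2\Big(nd^2+\sum_ig(y_i)^2+\sum_i(y_i-\sqrt2)_+^2+1+Y\Big).
$$
Lemmas 4.1 and 4.2 now yield
$$
\mathbf E\,|\nabla\log h+v|^2\le Cn^2. \tag{4.8}
$$

The function $h$ does not have compact support, so we finish with a cutoff. Let $\zeta_\varepsilon:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[w+2\varepsilon,1/\varepsilon]$ and supported in $[w+\varepsilon,1/\varepsilon+1]$. Choose it with $|\zeta_\varepsilon'(x)|\le C(1+1/(x-w))$. Put $\chi_\varepsilon=\prod_i\zeta_\varepsilon(x_i)$. As $\varepsilon\to0$ we have $\chi_\varepsilon\to1$ and $\nabla\chi_\varepsilon\to0$ pointwise, and $|\nabla\chi_\varepsilon|^2\le C(n+n^2Z)$.

Apply (3.2) to $\chi_\varepsilon h$. By dominated convergence,
$$
E_n(w)\le\lim_{\varepsilon\to0}\frac{Q(\chi_\varepsilon h)}{\mathbf E\chi_\varepsilon^2}=\mathbf E\,|\nabla\log h+v|^2+\mathbf EH .
$$
The proposition follows from (4.6) and (4.8). ∎

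### 4.4. Conclusion

*Proof of Theorem 1.1.* Propositions 3.4 and 4.3 give (2.2). Substitute this into (2.1). ∎

*Proof of Theorem 1.2.* The existence of $\mathbf Q_n$ is part of Proposition 2.1. By Fatou's lemma, (3.8) extends to $h_n$. Since $Q(h_n)=E_n(w)\le A_n(w)+Cn^2$, the expectation of $U_*^2$ under $\mathbf Q_n$ is bounded.

Fix a nondegenerate compact interval $I\subset(-R,w)$. On $I$, the functions $S$ and $\sigma_-$ formed with $w_*$ converge uniformly to those formed with $w$. Hence $S_\mu\to S$ in $L^2(I)$ in probability.

The measures on $[w,\infty)$ of mass at most one form a compact metrizable space in the vague topology. The map $\mu\mapsto S_\mu\in L^2(I)$ is continuous on this space. It is also injective, since a Stieltjes transform is analytic and determines its measure. It is therefore a homeomorphism onto its image, and $\mu\to\sigma_+$ vaguely in probability. The limit has mass one, so the convergence is weak. ∎

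## 5. The cone of positive definite matrices

For $\beta=1,2,4$, the self-adjoint $n\times n$ matrices form a Euclidean space of dimension $D$. The positive definite ones form an open convex cone $\mathcal C$. Let $\Lambda$ be the first Dirichlet eigenvalue of its intersection with the unit sphere, and let $\phi>0$ be the corresponding eigenfunction. Define $p>0$ by
$$
p(p+D-2)=\Lambda. \tag{5.1}
$$
Then $u(A)=|A|^p\phi(A/|A|)$ is positive and harmonic in $\mathcal C$, and vanishes on its boundary. By DeBlassie (1987) and Bañuelos and Smits (1997), the exit time of Brownian motion started at $A\in\mathcal C$ satisfies
$$
\mathbf P(\tau>t)\sim c\,u(A)\,t^{-p/2}\qquad\text{as }t\to\infty, \tag{5.2}
$$
with $c>0$.

*Proof of Theorem 1.3.* By homogeneity, $\frac12(\nabla^2-A\cdot\nabla)u=-\frac p2u$. Thus $u$ is a positive Dirichlet eigenfunction of the Ornstein–Uhlenbeck operator on $\mathcal C$, with finite Gaussian energy. It is therefore the ground state.

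As in Proposition 2.1, the probability that the stationary matrix Ornstein–Uhlenbeck process stays in $\mathcal C$ for time $s$ is asymptotic to a positive multiple of $e^{-ps/2}$. The eigenvalues of this process form the process $X$ of Section 2. Hence $p=2\theta_{n,\beta}(0)$, and Theorem 1.1 at $w=0$ gives
$$
p=\frac\beta4n^2+\frac{2-\beta}{\pi^2}\,n\log n+O(n).
$$
The first assertion now follows from (5.2). The second follows from (5.1), since $D=\beta n^2/2+O(n)$. ∎

**Remark 5.1.** The exponent is not special to Gaussian increments. Consider a random walk of self-adjoint matrices whose steps have finite moments of all orders and the same mean and covariance as the Brownian increments. Denisov and Wachtel (2015, 2019) show that such a walk, started sufficiently deep inside a convex cone, survives $N$ steps with probability asymptotic to a positive multiple of $N^{-p/2}$. Theorem 1.3 therefore also gives the exponent for partial sums of independent Wigner matrices of this kind to remain positive definite.
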